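\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,geometry}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Hh}{\mathscr{H}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Ivol}{\operatorname{Ivol}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\ord}{\operatorname{ord}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{On the boundedness of Iitaka fibrations up to deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fixing the Iitaka volume of a klt pair bounds its canonical model. We show that, in any Kodaira dimension, it bounds the pair itself up to birational equivalence and deformation, under a condition on the factors of the general fiber. Nothing is assumed on the abelian factor, only the deformation classes of the hyperk\"ahler factors are fixed, and a polarization is required only on the remaining factor. For regular fibers, an upper bound on the Iitaka volume suffices for the underlying varieties.
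\end{abstract}
\maketitle

\section{Introduction}

The ground field is $\C$. The Iitaka volume of a $\Q$-divisor $D$ of Iitaka dimension $\kappa\geq 0$ on a normal projective variety is
\[
\Ivol(D)=\limsup_{m\to\infty}\frac{\kappa!\,h^0(\lfloor mD\rfloor)}{m^{\kappa}}.
\]
A \emph{good minimal model} is a projective klt pair $(X,\Delta)$ with $K_X+\Delta$ semiample. We write $f:X\to Z$ for its Iitaka fibration, so that $Z$ is the canonical model.

Jiao \cite[Theorem 1.1]{Jia25} proved that the Iitaka volumes satisfy the DCC, and that $Z$ is bounded when the volume is fixed. His hypothesis is that a divisor $L$ on $X$ makes the general fiber a member of a bounded family of polarized pairs. We weaken this hypothesis and draw a conclusion about $X$ itself.

\begin{defn}\label{type}
A \emph{split cover} of a klt Calabi--Yau pair $(F,\Delta_F)$ is a finite crepant morphism, \'etale in codimension one,
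\[
A\times S\times (W,\Delta_W)\longrightarrow (F,\Delta_F),
\]
where $A$ is an abelian variety and $S$ is a product of hyperk\"ahler manifolds. K3 surfaces count as hyperk\"ahler, and any factor may be a point.

Let $\Hh$ be a finite set of deformation classes of hyperk\"ahler manifolds and let $u\geq 1$. A klt Calabi--Yau pair over a function field is \emph{of type $(\Hh,u)$} if it has an integral $\Q$-Cartier divisor $L$ and, over the algebraic closure, a split cover such that
\begin{itemize}
\item the classes of the factors of $S$ lie in $\Hh$, and
\item $L|_{\{\mathrm{pt}\}\times W}$ is ample of volume at most $u$.
\end{itemize}
\end{defn}

The degree of the cover is not restricted. Jiao's hypothesis is the case $W=F$. If $W$ is a point, one can take $L=0$.

Two log smooth sub-pairs are \emph{deformation equivalent} if they are joined by a chain of smooth proper holomorphic families carrying relatively snc divisors with constant coefficients.

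\begin{thm}\label{main}
Fix $n\in\Z_{>0}$, a DCC set $\Ii\subset[0,1]\cap\Q$, $v\in\Q_{>0}$, and $\Hh,u$ as above. Consider the good minimal models $(X,\Delta)$ of dimension $n$ with coefficients in $\Ii$ such that the generic fiber $F$ of $f$ is of type $(\Hh,u)$.
\begin{enumerate}
\item If $\Ivol(K_X+\Delta)=v$, then $(X,\Delta)$ is crepant birational to a projective log smooth sub-pair in one of finitely many deformation classes.
\item If $\Ivol(K_X+\Delta)\leq v$ and $h^1(F,\mathcal O_F)=0$, then $X$ is birational to a smooth projective variety in one of finitely many deformation classes.
\item If in (2) moreover $\Delta=0$ and $X$ has canonical singularities, then $\Ivol(K_X)$ lies in a finite set and $Z$ lies in a bounded family.
\end{enumerate}
\end{thm}

In particular, the smooth models in (1) and (2) have finitely many diffeomorphism types. Part (3) replaces the DCC by finiteness, and a fixed volume by an upper bound. Remark \ref{sharp} shows that deformations are needed and that the condition on $h^1$ cannot be dropped.

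Part (1) is a case of the following statement, which we do not prove in full.

\begin{conj}\label{conj}
Theorem \ref{main}(1) holds with no hypothesis on the fibers.
\end{conj}

In Kodaira dimension zero this is a form of the open finiteness problem for Calabi--Yau varieties. Definition \ref{type} puts conditions on the rationally connected, strict Calabi--Yau and singular symplectic factors, through $W$, and on the number of hyperk\"ahler classes. It puts none on anything else.

The questions about the base were posed by Li \cite{Li20}. Birkar \cite{Bir21} treated polarized fibers independently of Jiao. They are now settled for klt pairs with arbitrary fibers: the denominators of the moduli part are bounded by work of OpenAI \cite{OAI26} and Hu--Liu--Shen \cite{HLS26}, and then \cite{Bir21} applies. We use this as Theorem \ref{base}.

The total space has been bounded when the whole fiber carries a polarization of bounded degree. See \cite{Jia22,JJZ25,Zhu26}, and \cite{FHS25} for elliptic threefolds. Without such a polarization, Engel--Filipazzi--Greer--Mauri--Svaldi \cite{EFGMS25}, extending Gross \cite{Gro94}, prove birational boundedness for abelian and symplectic fibrations whose total space is an irreducible Calabi--Yau variety. We borrow two ideas from them: Zarhin's trick bounds period maps, and the Tate--Shafarevich group is finite modulo a continuous part. Twisting along the continuous part goes back to Kodaira. Proposition \ref{P} follows the method of \cite{Jia25,Jia22}.

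The proof maps the generic fiber with bounded degree onto a product of four pairs over $\C(Z)$. The first is bounded. The second is moved into a bounded family along twistor lines, the third by changing the complex structure of a family of tori, and the fourth by a Tate--Shafarevich twist. All these deformations are locally trivial over $Z$, so they pass to fiber products, finite covers and resolutions.

\section{Preliminaries}

\textbf{Notation and conventions.} A number is \emph{bounded} if it is bounded in terms of the fixed data. Varieties, or diagrams of varieties, are bounded if they are fibers of a family of finite type. We put $q(F)=h^1(F,\mathcal O_F)$. A \emph{quasi-\'etale} morphism is finite and \'etale in codimension one. A \emph{Calabi--Yau pair} over a field is projective, geometrically integral and klt, with $K_F+\Delta_F\sim_\Q0$. A quotient of such a pair by a finite group carries the crepant boundary.

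Let $Z$ be a normal projective variety of dimension $d$ with a very ample divisor $H$. For a divisor $N$ on a finite cover of $Z$ we put $\deg N=N\cdot H^{d-1}$. Conditions on degrees are void if $d=0$. We use three standard facts.
\begin{itemize}
\item Compactifications, resolutions and flattenings of bounded data can be chosen bounded, by spreading out and Noetherian induction.
\item A bounded family has finitely many topological types, and its \'etale covers of bounded degree are bounded.
\item Let $(Z,H)$ be bounded, let $Z_1\to Z$ be finite of bounded degree, and let $Z_1\dashrightarrow\mathbb P^r$ be given by a linear system of bounded degree. Then the image of $Z_1$ in $Z\times\mathbb P^r$ is bounded. Indeed, each coordinate function defines a divisor of bounded degree in $Z\times\mathbb P^1$.
\end{itemize}

\begin{thm}\label{base}
Let $(X,\Delta)$ be a good minimal model of dimension $n$ with coefficients in $\Ii$. Let $K_X+\Delta\sim_\Q f^*(K_Z+B_Z+\M_Z)$ be the canonical bundle formula.
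\begin{enumerate}
\item[(a)] If $\Ivol(K_X+\Delta)=v$, then $N(K_X+\Delta)\sim f^*H$ for a bounded $N$ and a very ample $H$. The triple $(Z,H,\Supp B_Z)$ and the number $\deg\M_Z$ are bounded, and the coefficients of $B_Z$ are at most $1-1/N$.
\item[(b)] If $\Ivol(K_X+\Delta)\leq v$, there is a bounded log smooth $(\bar Z,\bar D)$, birational to $Z$, with $\deg \M_{\bar Z}$ bounded. The divisor $\bar D$ contains the transform of $\Supp B_Z$ and all divisors exceptional over $Z$.
\end{enumerate}
\end{thm}
\begin{proof}
By \cite[Corollary 1.5 and Theorem 1.6]{HLS26} there is a bounded $p$ such that $p\M$ is b-Cartier and $p$ times the formula is a linear equivalence. The coefficients of $B_Z$ lie in a DCC set by \cite{HMX14}. Apply \cite[Theorems 1.2--1.4]{Bir21} and the remark following Theorem 1.3 there.
\end{proof}

\begin{thm}\label{pol}
Let $(W,\Delta_W)$ be a Calabi--Yau pair over an algebraically closed field of characteristic zero.
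\begin{enumerate}
\item[(a)] \cite{Amb05,Xu20} The group $\Aut^0(W,\Delta_W)$ is an abelian variety of dimension $q(W)$. An \'etale cover of the pair splits off an abelian factor of this dimension.
\item[(b)] \cite{Bir23} Suppose that the dimension is bounded, the coefficients lie in a fixed DCC set, and $L$ is an ample integral divisor of bounded volume. Then the pair is bounded and a bounded multiple of $L$ is very ample.
\end{enumerate}
\end{thm}

In (b), the automorphisms of the pair fixing the class of $L$ form a linear algebraic group. It is finite by (a), and hence of bounded order.

\subsection{Deformations over the base}
A \emph{couple over $Z$} is a reduced compact complex space $Y\to Z$ with a nowhere dense closed analytic subset $E$. Consider a proper family of couples over a connected manifold $\Sigma$. It is \emph{locally trivial} if, near each point of the total space, it is isomorphic over $Z\times\Sigma$ to the product of a piece of the fiber with an open subset of $\Sigma$. Two couples are \emph{equivalent} if they are joined by a chain of such families. We may always take $\Sigma$ to be a disc.

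\begin{lemma}\label{ops}
The following operations carry equivalent couples to equivalent couples, and bounded couples to bounded couples:
\begin{enumerate}
\item taking the main component of a fiber product over $Z$;
\item dividing by a group of bounded order that acts on the families over $Z\times\Sigma$, and adding the branch locus to $E$;
\item adding the singular locus to $E$ and taking the functorial log resolution;
\item taking a normal cover of bounded degree that is \'etale over $Y\setminus E$, when $Y\setminus E$ is smooth.
\end{enumerate}
\end{lemma}
\begin{proof}
Case (1) is local. For (2), average a local $\mathcal O_Z$-linear lift of $\partial/\partial s$ over the stabilizer of a point, and integrate it. This gives equivariant trivializations.

For (3), functorial resolution commutes with local analytic isomorphisms and with products by a disc \cite{BM97}. In an algebraic family it is simultaneous after stratifying the base \cite{ENV03}.

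For (4), the complements $Y\setminus E$ form a topologically trivial family, by (3) and Ehresmann's theorem. So the cover extends to the family. Its normal extension across $E$ is unique, and is therefore locally a product.
\end{proof}

\begin{defn}
A class of Calabi--Yau pairs $(F,\Delta_F)$ over fields $\C(Z)$ is \emph{tame} if each has a projective model $(Y,E)\to Z$ that is equivalent to a member of a bounded family of projective couples. Here the generic fiber of $Y$ is $F$, and $E$ contains $\Supp\Delta_F$.
\end{defn}

\section{Minimal valuations}

We use the weight function of \cite{MN15}. Let $(F,\Delta_F)$ be a Calabi--Yau pair over $K=\C(Z)$, and let $\omega$ generate $H^0(r(K_F+\Delta_F))$. Let $P\subset Z$ be a prime divisor with local equation $t$, and let $\eta$ be a top form on $Z$ with a simple pole along $P$.

A divisorial valuation $\nu$ of $K(F)$ over $P$ has \emph{multiplicity} $m(\nu)=\nu(t)$ and \emph{weight}
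\[
w(\nu)=\frac{1+\frac1r\ord_\nu(\omega\otimes\eta^{r})}{m(\nu)}.
\]
We call $\nu$ \emph{minimal} if its weight is least among the valuations over $P$. By the definition of the discriminant, the least weight is the coefficient of $P$ in the moduli part $\M_Z(F)$ determined by $\omega$. The moduli part is b-nef \cite{Amb05}, so $\deg\M_Z(F)\geq0$.

\begin{lemma}\label{prod}
Let $F\to F_1\times\dots\times F_k$ be a finite crepant morphism of Calabi--Yau pairs over $K$. Then $\M_Z(F)\sim_\Q\sum\M_Z(F_j)$, and a minimal valuation of $F$ restricts to a minimal valuation of each $F_j$.
\end{lemma}
\begin{proof}
A finite crepant morphism multiplies the numerator and the denominator of $w$ by the same ramification index, so it preserves weights. A finite extension of $K$ multiplies all weights by its ramification index. We may therefore assume that $F$ is the product and that each $F_j$ has a semistable log smooth model at $P$. Rescale the forms $\omega_j$ so that their least weights are zero.

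As a section of the $r$-th power of the relative log canonical bundle, $\omega_j$ has divisor $r\Theta_j\geq0$, supported on the boundary. The product of the models is toroidal, and
\[
m(\nu)w(\nu)=a(\nu)+\textstyle\sum_j\nu(\Theta_j),
\]
where $a$ is the log discrepancy for the toroidal boundary. The right side is nonnegative. It vanishes exactly when $\nu$ is toroidal and all $\nu(\Theta_j)$ vanish. Such valuations exist, and their restrictions to the factors have the same two properties.
\end{proof}

A pair has \emph{good reduction} at $P$ if a log resolution of it extends to a projective log smooth family over the local ring of $P$. The special fiber is then the only minimal valuation.

Below, $\Gamma$ denotes an extension of $\Gal(\bar K/K)$ by a finite group $G_0$. It acts semilinearly on a Calabi--Yau pair $V$ over $\bar K$, and $V/\Gamma$ is a Calabi--Yau pair over $K$.

\begin{lemma}\label{inertia}
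Suppose that $V$ has good reduction at a place over $P$, and that $V/\Gamma$ has a minimal valuation of multiplicity one over $P$. Let $I_0\subset\Gamma$ be the subgroup fixing the special fiber pointwise. Then $I_0$ surjects onto the inertia group of the place.
\end{lemma}
\begin{proof}
Descend $V$ to a finite Galois extension of $K$ over which it has good reduction. Let $e$ be the ramification index of this extension, and replace $\Gamma$ by the finite group that acts faithfully. Then $I_0$ acts faithfully on the normal direction of the special fiber, so it embeds in the inertia group. The only minimal valuation of $V/\Gamma$ is the restriction of the special fiber, and its multiplicity is $e/|I_0|$.
\end{proof}

\begin{defn}
Let $(Z,H,D)$ be bounded, with $D$ a reduced divisor. A class of Calabi--Yau pairs $F$ over the fields $\C(Z)$, of bounded dimension and with coefficients in a fixed DCC set, is \emph{admissible} if:
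\begin{enumerate}
\item[(A1)] $\deg\M_Z(F)$ is bounded;
\item[(A2)] over every $P\not\subset D$ there is a minimal valuation of multiplicity one;
\item[(A3)] either $q(F)=0$, or over every component of $D$ there is a divisorial valuation of bounded multiplicity.
\end{enumerate}
\end{defn}

We may enlarge $D$ by any bounded divisor. In particular, we assume that $D$ is the support of a hypersurface section and that $U=Z\setminus D$ is smooth. By Lemma \ref{prod}, admissibility passes from $F$ to the factors $F_j$.

\section{Splitting the generic fiber}

In this section $F$ is admissible and of type $(\Hh,u)$.

\begin{lemma}\label{split}
After enlarging $\Hh$ and $u$, we can choose the split cover $V=A\times S\times W$ of Definition \ref{type} with the following properties. We have $q(W)=0$ and $F=V/\Gamma$. The group $\Gamma$ acts diagonally, permutes the factors of $S$, and fixes the class of $L|_W$. The order of $G_0$ is bounded.
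\end{lemma}
\begin{proof}
We adapt Beauville's minimal split cover \cite{Bea83}. Call $W$ \emph{residual} if none of its quasi-\'etale covers is irregular or splits off a hyperk\"ahler manifold with zero boundary. By Theorem \ref{pol}(a), every pair has a split cover with residual third factor.

The given pairs $W$ are bounded by Theorem \ref{pol}(b). Take such a cover of the geometric generic member of the bounding family. Spread it out over an open set where its third factor has a simultaneous log resolution. The third factor is then residual for every member. Indeed, a quasi-\'etale cover of one member extends to the family after an \'etale base change, irregularity is constant, and a splitting into two factors with $q=0$ persists under deformation. By Noetherian induction we may assume that $W$ is residual.

We claim that a crepant quasi-\'etale map $A\times S\times W\to A'\times S'\times W'$, with $W$ and $W'$ residual, is a product of three maps. The source is dominated by some $A''\times S'\times W''$, with $A''\to A'$ an isogeny and $W''\to W'$ quasi-\'etale. So $\dim A=\dim A'$, and the map respects both the Albanese fibers and the orbits of $\Aut^0$. This splits off $A\to A'$.

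Since $S'$ is simply connected, it remains to consider an isomorphism $S\times W\cong S'\times W''$. For varieties with $q=0$, a line bundle on a product is an exterior product. Apply this to the semiample bundles defining the projections. It follows that any two product decompositions have a common refinement. Hence $S$ is the product of all those indecomposable factors that are hyperk\"ahler with zero boundary. The claim follows.

The profinite fundamental group of the smooth locus of $F_{\bar K}$ therefore acts diagonally on the limit $\hat A\times S\times\hat W$ of all quasi-\'etale covers. Consider its elements that act only on $\hat A$, by translations, and its elements that act only on $\hat W$. Together they generate an open normal subgroup. Let $V$ be the corresponding cover. It is split, and it is dominated by the given cover, so the volume of $L|_W$ is still bounded.

As $V$ is canonical, every element of $\Gal(\bar K/K)$ lifts to it, and the lifts are diagonal by the claim. Since $q(W)=0$, the class of $L|_W$ does not depend on the slice, so it is invariant.

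By construction, $G_0$ embeds in $\mathrm{GL}(H_1(A,\Z))\times\Aut(S)\times\Aut(W,\Delta_W,L|_W)$. The last group has bounded order. So does the kernel of $\Aut(S)\to\mathrm{GL}(H^2(S,\Z))$, which is finite and invariant under deformation \cite{HT13}. Minkowski's bound for finite subgroups of $\mathrm{GL}_m(\Z)$ now bounds $|G_0|$.
\end{proof}

We write $x^2$ for the Beauville--Bogomolov form. If a group of bounded order acts on a lattice of bounded rank and discriminant, then the invariant sublattice has bounded discriminant. It therefore lies in finitely many isometry classes.

\begin{lemma}\label{HK}
Let $S_1$ be a factor of $S$, with stabilizer $\Gamma_1\subset\Gamma$. One of the following holds.
\begin{enumerate}
\item $S_1$ has a $\Gamma_1$-invariant big divisor class of bounded volume.
\item $S_1$ is defined over $\C$, and $\Gamma_1$ acts by the Galois action twisted by a finite group of symplectic automorphisms.
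\end{enumerate}
\end{lemma}
\begin{proof}
Choose an invariant ample class $h$, of any degree, and put $\mathsf H=H^2(S_1,\Z)$. Writing $h^2-1$ as a sum of four squares gives a primitive $x\in\langle-1\rangle^5$ with $x^2=-h^2$. Then $e=h+x$ is primitive and isotropic in $\mathsf H\oplus\langle-1\rangle^5$. The lattice $\mathsf L=e^\perp/e$ has signature $(2,b_2+1)$, and its discriminant divides that of $\mathsf H$. So there are finitely many possibilities for $\mathsf L$. Moreover, $h^\perp\subset\mathsf H$ embeds primitively in $\mathsf L$, equivariantly for the stabilizer of $h$.

The moduli point of $(S_1,h)$ is fixed by $\Gamma_1$. Hence it defines a period map from a cover of $Z$ of bounded degree to the Baily--Borel compactification $Q$ attached to $\mathsf L$. The moduli part of $S_1$ is $\frac12\dim S_1$ times the pullback of the ample Hodge bundle of $Q$ \cite{Fuj03,Kim24}. By (A1) and Lemma \ref{prod}, applied over a finite extension, this pullback has bounded degree. So the image of the cover in $Z\times Q$ is bounded.

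Pull this image back to a fixed neat level cover of $Q$. Topological finiteness shows that the monodromy groups in $O(\mathsf L)$ are finite in number, up to conjugacy and commensurability. Hence the sublattice $\mathsf L^{\mathrm{fin}}$ of vectors with finite orbit has finitely many possibilities up to $O(\mathsf L)$.

Suppose that the period map is not constant. By the theorem of the fixed part, $\mathsf L^{\mathrm{fin}}$ is of type $(1,1)$. Conversely, the generic $(1,1)$-classes form a definite lattice, so they have finite orbits. Thus $(\mathsf L^{\mathrm{fin}})^\perp$ is the transcendental lattice of $S_1$, and $\mathrm{NS}(S_1)$ has bounded discriminant. Put $\Pi=\mathrm{NS}(S_1)^{\Gamma_1}$.

Suppose that the period map is constant. By local Torelli, $(S_1,h)$ is defined over $\C$, and the action is twisted by a finite group $G\subset\Aut(S_1,h)$. If $G$ is symplectic, we are in case (2). Otherwise $\Pi=\mathsf H^G$ is orthogonal to the symplectic form, so $\Pi\subset\mathrm{NS}(S_1)$.

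In both remaining cases $\Pi$ lies in finitely many isometry classes and contains $h$. So it contains a class $\beta$ in the positive cone with $\beta^2$ bounded. The reflections in prime exceptional divisors are integral, and the orbit of $\beta$ under the group they generate meets the closed movable cone in exactly one class \cite[Section 6]{Mar11}. By uniqueness, this class is invariant. Its volume is its top self-intersection \cite[Section 4]{Bou04}, which is bounded by the Fujiki relation.
\end{proof}

Replace each factor in case (1) by the ample model of its big class, compatibly with $\Gamma$. This replaces $F$ by a crepant birational contraction, which we still call $F$. Let $V_P$ be the product of these ample models with $W$, and let $V_S$ be the product of the other factors of $S$. We obtain a finite crepant morphism of bounded degree
\begin{equation}\label{three}
F\longrightarrow F_P\times F_S\times F_A,\qquad F_P=V_P/\Gamma,\quad F_S=V_S/\Gamma,\quad F_A=A/\Gamma .
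\end{equation}
All three factors are admissible. We have $q(F_P)=0$. Taking a norm under $G_0$ and applying Theorem \ref{pol}, we find a Galois invariant very ample class of bounded degree on $(F_P)_{\bar K}$.

\section{The polarized and the symplectic factor}

\begin{prop}\label{P}
The pairs $F_P$ are tame.
\end{prop}
\begin{proof}
Their coefficients lie in a finite set by \cite{HMX14}. So the embedded pairs are parametrized by a constructible, $\mathrm{PGL}$-invariant set. By Rosenlicht's theorem and Noetherian induction, we divide it into finitely many invariant pieces with the following properties. Each piece has a smooth geometric quotient $Q$. There is a finite \'etale cover $R\to Q$ carrying a family $\mathcal W\to R$ of the polarized pairs. This family has a simultaneous log resolution and a constant finite automorphism group.

A pair with $q=0$ has only countably many polarizations, so the family has maximal variation. By \cite[Theorem 3.3]{Amb05}, its moduli part $\M_{\bar R}$ is big on a compactification $\bar R$ to which it descends. Shrinking $Q$ within the induction, we may assume that a multiple of $\M_{\bar R}$ is linearly equivalent to a very ample divisor plus an effective divisor disjoint from $R$.

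The pair $F_P$ defines a $K$-point of some $Q$. It lifts to a map $\varphi:Z_1\dashrightarrow R$ from a cover of bounded degree. The moduli part commutes with pullback under maps whose generic point lands in the log smooth locus \cite[Theorem 4.3]{Jia22}. Hence (A1) bounds the degree of $\varphi$, and the map $Z\dashrightarrow Q$ is bounded. Enlarge $D$ so that this map is a morphism on $U$. Then $Z_1\to Z$ is \'etale over $U$.

Over $\C(Z_1)$, the pair $F_P$ is the twist of $\varphi^*\mathcal W$ by a homomorphism from the Galois group to the automorphism group. The latter acts faithfully on every fiber. By (A2) and Lemma \ref{inertia}, the homomorphism is unramified in codimension one over $U$. It is then unramified over $U$, by purity.

So $F_P$ becomes the pullback of $\mathcal W$ on a Galois \'etale cover of $U$ of bounded degree. These pullbacks are bounded, and so are their descent data, which preserve the polarization. Thus $F_P$ has a model in a bounded family.
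\end{proof}

\begin{prop}\label{S}
The pairs $F_S$ are tame.
\end{prop}
\begin{proof}
We have $V_S=S'\times_\C\bar K$, and the action is twisted by a surjection $\Gamma\to G\subset\Aut(S')$. The order of $G$ is bounded, as in Lemma \ref{split}. The quotient of $G$ by the image of $G_0$ defines a Galois cover $\tilde Z\to Z$, and $(S'\times\tilde Z)/G$ is a model of $F_S$. By (A2) and Lemma \ref{inertia}, the cover is \'etale over $U$, so it is bounded.

By Lemma \ref{ops}, it is enough to deform $(S',G)$ into a bounded family. We treat one factor in each $G$-orbit, together with its stabilizer, and then induce up to $G$. So assume that $S'$ is hyperk\"ahler and that $G$ is symplectic.

The lattice $\Pi=H^2(S',\Z)^G$ has three positive directions and lies in finitely many isometry classes. Fix $h\in\Pi$ with $h^2>0$ bounded. The period of an equivariant deformation is an oriented positive plane $x\subset\Pi_\R$. Call $x$ \emph{generic} if $x^\perp\cap\Pi=0$.

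A class in the positive cone is K\"ahler if it is positive on all curves \cite{Bou01}. Intersection with a curve is a functional on $\Pi_\Q$. It is represented by an element of $x^\perp\cap\Pi_\Q$ that is positive on the invariant K\"ahler classes. This has two consequences.
\begin{itemize}
\item If $x$ is generic, there are no curves. So every positive three-space in $\Pi_\R$ containing $x$ gives a $G$-equivariant twistor family.
\item If $x^\perp\cap\Pi_\Q=\Q h$, then $h$ or $-h$ is ample.
\end{itemize}

A small equivariant deformation makes the period generic. From there we can reach every period, by the argument of \cite[Section 3]{Huy12}. Indeed, let $\langle a,b\rangle$ be generic and let $\langle a',b'\rangle$ be close to it. Choose a very general $c$ with $\langle a,b,c\rangle$ positive. In the chain
\[
\langle a,b\rangle,\quad\langle a,c\rangle,\quad\langle b',c\rangle,\quad\langle a',b'\rangle
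\]
the first three planes are generic, and consecutive planes lie in a positive three-space. The period domain is connected, so finitely many such chains suffice.

We stop at a very general period orthogonal to $h$. There $\pm h$ is an invariant ample class of bounded volume, so $(S',G)$ is bounded.
\end{proof}

\section{The abelian factor}

The moduli part of a torsor under an abelian variety is the pullback of the ample Hodge bundle of the Satake compactification \cite{Fuj03}. We call its degree the \emph{Hodge degree}.

\begin{lemma}\label{absch}
Over bounded smooth bases, abelian schemes with bounded dimension, polarization degree and Hodge degree are bounded.
\end{lemma}
\begin{proof}
A level three structure exists on an \'etale cover of bounded degree. On that cover the map to the fine moduli space has bounded degree, so it is bounded. The descent datum is given by the action on the level structure.
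\end{proof}

\begin{prop}\label{A}
The pair $F_A$ has a finite crepant morphism of bounded degree onto a product of two tame pairs.
\end{prop}
\begin{proof}
\emph{Step 1: good reduction.} Dividing $A$ by the translations in $G_0$, we may assume that $G_0$ acts faithfully on $H_1(A,\Z/3)$. The kernel of the action of $\Gamma$ on this group is then $\Gal(\bar K/\tilde K)$, for a Galois extension $\tilde K/K$ of bounded degree. So $F_A=T/G$, where $T$ is a torsor under an abelian variety $\mathcal A$ over $\tilde K$ and $|G|$ is bounded. Let $\tilde Z$ be the normalization of $Z$ in $\tilde K$.

By Zarhin's trick, $\mathcal B=(\mathcal A\times\mathcal A^\vee)^4$ is principally polarized. Its Hodge degree is bounded by (A1). Hence the divisors of $\tilde Z$ that map to the Satake boundary have bounded total degree. Add their images to $D$.

Now $A$ has good reduction over every $P\not\subset D$. The group $I_0$ of Lemma \ref{inertia} acts trivially on the special fiber, and hence on its homology. By (A2), $\tilde K/K$ is therefore unramified at $P$, and $I_0$ is the inertia group of $\tilde K$. So the preimage $\tilde U\to U$ is \'etale, $\tilde Z$ is bounded, and $\mathcal A$ extends to an abelian scheme over $\tilde U$.

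Let $\pi$ be the orbifold fundamental group of $[\tilde U/G]$, an extension of $G$ by $\pi_1(\tilde U)$. It acts on $\Lambda=H_1(A,\Z)$. The class of the $\Gamma$-action in $H^1(\Gamma,\mathcal A(\bar K))$ is represented by a cocycle with values in torsion points. This cocycle vanishes on the groups $I_0$, since they act trivially on the special fibers. By purity, it defines a class $\tau\in H^1(\pi,\Lambda_\Q/\Lambda)$. The variety $T$, with its $G$-action, is the twist of $\mathcal A$ by $\tau$.

\emph{Step 2: finiteness of the topological data.} Let $\gamma_1,\dots,\gamma_k$ be loops around the components of $\tilde Z\setminus\tilde U$. The schemes $\mathcal B$ are bounded by Lemma \ref{absch}, so their monodromy representations are finite in number. These are semisimple \cite{Del71}, and $\Lambda_\Q$ is a summand of the representation of $\pi$ induced from one of them. By the Jordan--Zassenhaus theorem, there are finitely many possibilities for $(\pi,\gamma_1,\dots,\gamma_k,\Lambda)$.

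We claim that, for a bounded integer $e>0$, the class $e\tau$ is the image of some $\alpha\in H^1(\pi,\Lambda_\Q)$ that vanishes on each $\langle\gamma_i\rangle$. The obstruction to lifting $\tau$ lies in the finite group $H^2(\pi,\Lambda)_{\rm tors}$, so a bounded multiple lifts. If $q(F)=0$, then $\Lambda_\Q^{G_0}=0$. Hence $H^1(\pi,\Lambda_\Q)=0$, and the claim holds.

Otherwise, by (A3), $T$ has a point of bounded degree over the strictly henselian field $K_i$ at each boundary component. The group $\mathcal A(K_i)$ is an extension of a finite group by a divisible group, so $\mathcal A(K_i)\otimes\Q/\Z=0$. Hence $H^1(K_i,\mathcal A_{\rm tors})$ injects into $H^1(K_i,\mathcal A)$, and a bounded multiple of $\tau$ vanishes on each $\langle\gamma_i\rangle$. A lift of such a multiple has integral restrictions to these groups. The image of $H^1(\pi,\Lambda)$ in $\bigoplus_iH^1(\langle\gamma_i\rangle,\Lambda)/\mathrm{torsion}$ has bounded index in its saturation. Multiplying by this index and subtracting an integral class proves the claim.

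Vanishing on the $\gamma_i$ means that $\alpha|_{\tilde U}$ comes from $IH^1(\tilde Z,\Lambda_\Q)$, because strata of codimension at least two do not affect $IH^1$. For every projective compactification, the image of $IH^1$ is the lowest weight part of $H^1$ \cite{PS12}. Weights are preserved by pullback. Therefore:
\begin{itemize}
\item[$(*)$] $\alpha$ vanishes on the loops around all boundary divisors of any smooth projective compactification of any finite \'etale cover of $\tilde U$.
\end{itemize}
The monodromy of $\Lambda$ along these loops is unipotent, since it is quasi-unipotent and trivial modulo $3$.

\emph{Step 3: polarizations.} Write $\Lambda_\Q=\Lambda_{0,\Q}\oplus\Lambda_{1,\Q}$ as follows. The first term is the sum of the simple $\pi_1(\tilde U)$-submodules whose complexification has a unitary summand. The second is the sum of the other simple submodules. Both are sums of isotypic components, so they are subvariations of Hodge structure, and both are stable under $\pi$.

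Let $\Lambda_j$ and $\alpha_j$ be the projections of $\Lambda$ and $\alpha$. Let $\mathcal A_j$ be the abelian scheme of $\Lambda_j$, and let $T_j$ be its twist by $\alpha_j$. Multiplication by $e$ gives a $G$-equivariant \'etale map $T\to T_0\times T_1$ of bounded degree. It remains to show that $T_0/G$ and $T_1/G$ are tame. Both $\mathcal A_j$ have bounded Hodge degree.

The nondegenerate $\pi$-invariant alternating forms on $\Lambda_{j,\R}$ form a semialgebraic open cone, which has finitely many components. If $\psi$ is such a form, then every invariant alternating form equals $\psi(b\,\cdot,\cdot)+\psi(\cdot,b\,\cdot)$ for some equivariant $b$. So the orbits of $\Aut_\pi(\Lambda_{j,\R})^0$ are open, and they are the components. Fix an integral form in each component, for each of the finitely many $(\pi,\Lambda_j)$.

Let $\psi_j$ be an invariant polarization of $\mathcal A_j$. We obtain $g_j\in\Aut_\pi(\Lambda_{j,\R})^0$ such that $g_j^*\psi_j$ is one of the fixed forms. If $\mathcal F$ denotes the Hodge subbundle, then $g_j^{-1}\mathcal F$ defines an abelian scheme with an invariant polarization of bounded degree. Its Hodge degree is unchanged. By Lemma \ref{absch} it is bounded, together with its $G$-action.

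The flat endomorphisms of $\Lambda_{1,\C}$ form a Hodge structure \cite{Del71}. The image of one of type $(-1,1)$ is a flat subbundle of a single Hodge summand. It is thus unitary, and hence zero. So $g_1$ preserves $\mathcal F$, and $\mathcal A_1$ is itself bounded.

\emph{Step 4: $T_0/G$ is tame.} Choose a bounded $G$-equivariant snc compactification $Z'\to Z$ of $\tilde U$. Every complex constituent of $\Lambda_0$ is Galois conjugate to a unitary one. So the unipotent local monodromies act trivially on $\Lambda_0$. Hence $\Lambda_0$ and $\mathcal F$ extend over $Z'$, and by $(*)$ so does $\alpha_0$.

Join $1$ to $g_0$ by a path in $\Aut_\pi(\Lambda_{0,\R})$. Since $Z'$ is compact, the path has a connected neighbourhood $\Sigma$ in $\Aut_\pi(\Lambda_{0,\C})$ on which $g^{-1}\mathcal F$ stays complementary to its conjugate. For $(g,s)\in\Sigma\times\C$, take the family of tori
\[
\Lambda_{0,\C}/(g^{-1}\mathcal F+\Lambda_0)
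\]
over $Z'$, with the action of $\gamma\in\pi$ twisted to $y\mapsto\gamma y+s\alpha_0(\gamma)$. These form a smooth proper family over $Z'\times\Sigma\times\C$ with a $G$-action.

The member at $(1,1)$ is a model of $T_0$. It is finite over the extension of $\mathcal A_0$, so it is projective. The member at $(g_0,0)$ is bounded by Step 3. Now apply Lemma \ref{ops}(2).

\emph{Step 5: twisting a model of $\mathcal A_1$.} Replace $\tilde U$ by an \'etale cover of bounded degree, and enlarge $G$ accordingly, so that $(\mathcal A_1\times\mathcal A_1^\vee)^4$ has a level three structure. By \cite[Theorem VI.1.1]{FC90}, the universal abelian scheme has a projective compactification over a toroidal compactification of the moduli space, and the semiabelian scheme acts on it.

Pull this family back to an equivariant snc compactification $Z'\to Z$ of $\tilde U$, and take the closure of $\mathcal A_1$ in it. Make the result $G$-equivariant by taking the closure in the fiber product of its $G$-translates. Then flatten it by blowing up $Z'$, and normalize. We obtain a normal projective model $J^\flat\to Z'$ of $\mathcal A_1$ that is equidimensional. Let $J$ be its functorial resolution. All these data can be chosen bounded.

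The Lie algebra $\mathfrak g$ of the semiabelian extension of $\mathcal A_1$ acts on $J^\flat$ and on $J$. It is the quotient of the Deligne extension of $\Lambda_1$ by the extension $\bar{\mathcal F}$ of $\mathcal F$.

The cocycle $\alpha_1$ defines an extension $0\to\Lambda_{1,\Q}\to\mathbb L\to\Q\to0$ with unipotent local monodromy. Let $\bar{\mathbb L}$ be its Deligne extension. The preimage $\mathfrak a$ of $1$ under $\bar{\mathbb L}/\bar{\mathcal F}\to\mathcal O_{Z'}$ is a $G$-equivariant $\mathfrak g$-torsor. For $s\in\C$ put
\[
J_s=(\mathfrak a\times_{Z'}J)/\mathfrak g,\qquad \xi\cdot(a,y)=(a-\xi,\exp(s\xi)y),
\]
and define $J_s^\flat$ in the same way. Local sections of $\mathfrak a$ trivialize these families, and $G$ acts on them. We have $J_0=J$. Over $\tilde U$, the map $(a,y)\mapsto a+y$ identifies $J_1$ analytically and equivariantly with $T_1$. By Lemma \ref{ops}(2), it suffices to show that $J_1$ is a projective model of $T_1$.

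\emph{Step 6: $J_1$ is projective.} Choose $m>0$ such that $m\alpha_1$ takes values in $\Lambda_1$. Multiplication by $m$ is a finite \'etale map $\mu:T_1\to\mathcal A_1$. Near a general point of a boundary divisor, $(*)$ gives a flat rational section of $\mathbb L$ lifting $1$, and hence a section of $\mathfrak a$. In the resulting trivialization, $\mu$ is multiplication by $m$ followed by translation by a torsion section.

So $\mu$ is a meromorphic map from $J_1^\flat$ to $J^\flat$ outside the preimage of a subset of codimension two in $Z'$. By equidimensionality and Levi's extension theorem, it is meromorphic everywhere. Thus $J_1$ is Moishezon. By the Riemann existence theorem, it is bimeromorphic to the algebraic variety $T_1$.

Transport an ample class of $J_0$ to a class $c\in H^2(J_1,\Q)$. Over each point of $Z'$ the family $J_s$ is trivial, so $c$ is ample on every fiber of $J_1\to Z'$. The Hodge structure $H^2(J_1,\Q)$ is polarizable. It is therefore the direct sum of $\mathrm{NS}(J_1)_\Q$ and a substructure without Hodge classes, and every curve pairs to zero with the latter. Hence the component of $c$ in $\mathrm{NS}(J_1)_\Q$ is still ample on every fiber. Since $Z'$ is projective, so is $J_1$.
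\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
In case (1), use the base $Z$ with $D=\Supp B_Z$. In cases (2) and (3), replace $(Z,D)$ by the couple $(\bar Z,\bar D)$ of Theorem \ref{base}(b). In all cases, a prime divisor $P\not\subset D$ is a divisor on the canonical model and is not a component of $B_Z$.

\emph{Admissibility.} Condition (A1) is part of Theorem \ref{base}. For $P\not\subset D$, the pair $(X,\Delta+f^*P)$ is lc over the generic point of $P$, and its lc places there are the minimal valuations. So every component of the fiber over $P$ is minimal, has multiplicity one, and is not a component of $\Delta$. This gives (A2). In case (1), every component of the fiber over a component of $D$ has multiplicity at most $N$. In the other cases $q(F)=0$. This gives (A3).

We also note the following:
\begin{itemize}
\item[$(**)$] over $P\not\subset D$ there is either exactly one minimal valuation or infinitely many.
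\end{itemize}
Indeed, on a dlt modification of $(X,\Delta+f^*P)$ the fiber over the generic point of $P$ is connected, and all its components have coefficient one. If it is irreducible, it is the only lc place. If not, two components meet, and this gives infinitely many lc places.

\emph{Construction of the model.} By \eqref{three} and Propositions \ref{P}, \ref{S} and \ref{A}, a crepant contraction of $F$ has a finite crepant morphism of bounded degree onto a product $F'$ of tame pairs. By Lemma \ref{ops}(1), $F'$ is tame. Let $(Y',E')$ be the corresponding model, with the singular locus added to $E'$.

Enlarge $D$ so that the functorial resolution of the bounded couple equivalent to $(Y',E')$ is log smooth over $U$. By local triviality, the same holds for $(Y',E')$. Add the preimage of $D$ to $E'$.

Let $Y''$ be the normalization of $Y'$ in $\C(X)$. We claim that $Y''\to Y'$ is \'etale outside $E'$. A horizontal branch divisor outside $E'$ would give the boundary upstairs a negative coefficient, which is impossible. A vertical divisor outside $E'$ is the fiber over some $P\not\subset D$. Since $F'$ has good reduction at $P$, this fiber is its only minimal valuation. The finitely many extensions of this valuation are then all the minimal valuations of $F$. By $(**)$ there is just one, and by (A2) it is unramified. Purity proves the claim.

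Let $g:(Y,E)\to Z$ be the functorial log resolution of $Y''$ and the preimage of $E'$. By Lemma \ref{ops}, it is equivalent to a log smooth projective couple $g_0:(Y_0,E_0)\to Z$ in a bounded family. Such couples lie in finitely many deformation classes. This proves (2). Write $E_i$ and $E_{0,i}$ for corresponding components of $E$ and $E_0$.

\emph{Proof of (1).} Let $(Y,\Delta_Y)$ be crepant to $(X,\Delta)$. The proof of the claim shows that $\Delta_Y$ is supported on $E$, say $\Delta_Y=\sum b_iE_i$. We have $b_i<1$. Since $N(K_Y+\Delta_Y)\sim g^*H$, each $Nb_i$ is an integer. Transporting cohomology classes along the deformation gives
\[
\textstyle\sum b_iE_{0,i}\equiv\frac1Ng_0^*H-K_{Y_0}.
\]
Intersect with the $(n-1)$-st power of a bounded very ample divisor on $Y_0$. This bounds the $b_i$ from below. So the coefficients take finitely many values, and (1) follows.

\emph{Proof of (3).} Now $Z$ is smooth, and $g$ is smooth with connected fibers over $U$. So
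\[
K_Y\sim_\Q g^*M+\textstyle\sum a_iE_i
\]
for some $\Q$-divisor $M$ on $Z$. Since $X$ is canonical, the horizontal part of the sum is effective and exceptional over $Y''$. It stays exceptional along the deformation. The general fiber of $g_0$ has $b_1=0$, so numerically trivial divisors on $Y_0$ come from $Z$ up to $\Q$-linear equivalence. Hence
\[
K_{Y_0}\sim_\Q g_0^*M_0+\textstyle\sum a_iE_{0,i}\qquad\text{with } M_0\equiv M.
\]

Let $M'$ be any $\Q$-divisor on $Z$ and let $k$ be sufficiently divisible. The sections of $k(g^*M'+\sum a_iE_i)$ are rational functions on $Z$ subject to conditions on their orders. By local triviality over $Z$, the conditions are the same on $Y$ and on $Y_0$. Let $\vartheta(M')$ be the upper limit of $d!/k^d$ times the dimension of this space.

Since $g$ is birational to the Iitaka fibration, $cK_Y-g^*H$ is $\Q$-effective for some $c>0$. For small rational $\epsilon>0$, both divisors $\epsilon H\pm(M-M_0)$ are ample. Therefore
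\[
(1-c\epsilon)^d\vartheta(M)\leq\vartheta(M-\epsilon H)\leq\vartheta(M_0)\leq\vartheta(M+\epsilon H)\leq(1+c\epsilon)^d\vartheta(M).
\]
Thus $\Ivol(K_X)=\Ivol(K_Y)=\Ivol(K_{Y_0})$. The varieties $Y_0$ are bounded, so by invariance of plurigenera these volumes form a finite set. Theorem \ref{base}(a) then bounds the canonical models.
\end{proof}

\begin{rem}\label{sharp}
Let $C$ be a fixed curve of genus two, and let $A$ range over all abelian surfaces. The threefolds $A\times C$ have Iitaka volume $2$. They are not birationally bounded, because their Albanese varieties are unbounded. So deformation cannot be replaced by algebraic boundedness in (1).

For odd $m\geq5$, let $C_m$ be the smooth projective curve $y^m=x(x-1)$. Let $\mu_m$ act on $C_m$ by deck transformations, and on a nonzero abelian variety $A$ by translations of order $m$. Then $(A\times C_m)/\mu_m$ is a smooth good minimal model. Its generic fiber is of type $(\emptyset,1)$, and its Iitaka volume is $1-3/m$. So (3) fails for irregular fibers. When $\dim A=1$, these surfaces have pairwise distinct sequences of plurigenera, so (2) fails as well.
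\end{rem}

\end{document}
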